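\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}

\title[The complexity of Hironaka resolution]{A short proof of the complexity bound\\ for Hironaka resolution}
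\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bierstone, Grigoriev, Milman and W{\l}odarczyk bounded the complexity of the Hironaka algorithm on a smooth $m$-dimensional variety by a function of Grzegorczyk class $\cE^{m+3}$. We give a short proof in which only one number is followed through the recursion on dimension. For $m\ge1$ it yields the smaller class $\cE^{m+2}$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\addtocounter{section}{-1}

\section{Introduction}

The subject of this paper is the cost of computing the canonical resolution of a marked ideal. The method goes back to Hironaka \cite{Hir}. It was made constructive and canonical by Villamayor \cite{Vi} and Bierstone--Milman \cite{BM97}. We use the recursive form given to it by W{\l}odarczyk \cite{W}, together with a device of Koll\'ar \cite{Ko}.

An a priori bound for this algorithm was proved by Bierstone, Grigoriev, Milman and W{\l}odarczyk \cite[Theorems 6.4.1 and 6.4.2]{BGMW}. On a smooth variety of dimension $m$, one function of Grzegorczyk class $\cE^{m+3}$ bounds the number of blow-ups, the number of charts, their embedding dimensions, and the number and degrees of all polynomials. The same function times a power of the bit size of the coefficients bounds the running time. The proof carries local parameters and transition maps through each blow-up, estimates each auxiliary ideal separately, and follows a vector of seven parameters through the recursion. The later paper \cite{BGMW2} treats the algorithm of \cite{BM08} along the same lines. For the special case of a non-exceptional monomial, see \cite{Bl}.

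Our principal result (Theorems \ref{main} and \ref{main2}) is the same statement, for the same sequence of blow-ups, with $\cE^{m+2}$ in place of $\cE^{m+3}$ when $m\ge1$. The proof rests on two observations.

First, the algorithm commutes with open covers. It can therefore be run on a disjoint union of affine charts which are never glued and carry no distinguished parameters. It then consists of a few kinds of standard operations on ideals, which we call \emph{moves}.

Second, after any $t$ moves, all degrees, numbers of generators, numbers of charts and multiplicities are at most triply exponential in $t$ and the size of the input. This holds whatever the moves were used for. So the companion, homogenized and coefficient ideals need no estimates of their own, and it is enough to count moves. The count is elementary in dimension one, and each further dimension iterates the preceding bound.

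Two substantial results are quoted. One is W{\l}odarczyk's theorem that the algorithm is well defined, which contains no estimate and is also the starting point of \cite{BGMW}. The other is Dub\'e's degree bound for Gr\"obner bases. No estimate of \cite{BGMW} or \cite{BGMW2} is used.

\begin{remark}
Several ideas are borrowed. That each dimension costs one iteration, and that an order can be bounded by projecting to a coordinate subspace, both come from \cite{BGMW}. Working on disjoint unions is Koll\'ar's device. Computing on charts with ideal quotients and Jacobian minors is familiar from the implementations \cite{BS,FP}, and the reduction of elimination to linear algebra from \cite{Laz}. Bounding a program by the nesting of its loops is the method of Meyer and Ritchie \cite{MR}.
\end{remark}

Section 1 recalls the algorithm. Section 2 introduces the moves and bounds their effect. Section 3 bounds multiplicities and writes the steps of the algorithm as sequences of moves. Section 4 contains the recursion and the main theorems. The appendix, which is not needed for them, uses the gain of one class to obtain a bound in terms of the dimension of a singular variety.

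\section{Marked ideals and the resolution algorithm}

Varieties are over $\CC$. Smooth varieties have pure dimension, and may be disconnected or empty. A \emph{cover} of $S$ is the morphism $\coprod U_\alpha\to S$ defined by a finite open covering. A cover of a cover is a cover, and blow-ups and strict transforms commute with covers.

\subsection{Marked ideals}

A \emph{marked ideal} $(S,\cI,E,\mu)$ consists of a smooth variety $S$, an ideal sheaf $\cI$, an ordered list $E$ of smooth divisors with simple normal crossings, and an integer $\mu\ge1$. Its \emph{support} is $\supp(\cI,\mu)=\{x:\ord_x\cI\ge\mu\}$.

A smooth center is \emph{admissible} if it lies in the support and has simple normal crossings with $E$. Blowing it up replaces $\cI$ by its \emph{controlled transform} $y^{-\mu}\cI\cO_{S'}$, where $y$ is a local equation of the exceptional divisor. It replaces $E$ by the list of strict transforms followed by the exceptional divisor. Components of $S$ contained in the center disappear. A \emph{resolution} is a sequence of admissible blow-ups after which the support is empty.

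Let $\cD\cI$ be the ideal generated by $\cI$ and the first derivatives of its sections. Then
\begin{equation}\label{ord}
V(\cD^j\cI)=\{x:\ord_x\cI>j\}.
\end{equation}
For $A\subset E$ put $D_A=\bigcap_{D\in A}D$, with $D_\emptyset=S$.

Suppose that $\cI$ vanishes on no component of $S$. For $x\in D\in E$, let $a_D(x)$ be the order of $\cI$ along the component of $D$ through $x$. Then $\cI=\cM\cN$, where $\cM_x=\prod_{D\ni x}\cI_{D,x}^{a_D(x)}$ is the \emph{monomial part}. Put
\[
\nu=\max\{\ord_x\cN: x\in\supp(\cI,\mu)\},
\]
with $\nu=0$ if the support is empty. For $\nu>0$, the \emph{companion ideal} $\cG$, its \emph{homogenization} $\cH$, and the \emph{coefficient ideal} $\cJ$ of the latter are given by
\begin{equation}\label{J}
\begin{gathered}
(\cG,\lambda)=\begin{cases}(\cN^{\mu-\nu}+\cM^{\nu},\ \nu(\mu-\nu))&\text{if }\nu<\mu,\\ (\cN,\nu)&\text{if }\nu\ge\mu,\end{cases}\\
\cH=\sum_{i=0}^{\lambda-1}\cD^i\cG\cdot(\cD^{\lambda-1}\cG)^i,\qquad
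\kappa=\lambda!,\qquad
\cJ=\sum_{i=0}^{\lambda-1}(\cD^i\cH)^{\kappa/(\lambda-i)}.
\end{gathered}
\end{equation}

\subsection{The algorithm}

Let $k=\dim S$. The procedure $\Res(S,\cI,E,\mu)$ is the following; Steps 1 and 2 are labeled as in \cite[Section 3]{BGMW}. After each blow-up every object is replaced by its transform and keeps its name. Empty centers are skipped.

\smallskip\noindent
\textbf{Step 0.} Blow up the union of the components of $S$ on which $\cI$ vanishes. If $k=0$, stop.

\smallskip\noindent
\textbf{Step 2a.} As long as $\nu>0$, carry out the following \emph{round}. Form $(\cJ,\kappa)$. Choose a cover $\coprod U_\alpha\to S$ and sections $u_\alpha$ of $\cD^{\kappa-1}\cJ$ having order at most one at every point of $U_\alpha$. Let $H=\coprod V(u_\alpha)$ be the resulting \emph{hypersurface of maximal contact}. Call the divisors now in $E$ \emph{old}, and those created during the round \emph{new}.
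\begin{itemize}
\item[] \textbf{Step 1a.} Let $B_j$ be the set of points on at least $j$ old divisors, and let $Z_j=B_j\setminus B_{j+1}$. For $j=k,\dots,1$ in turn, restrict $(\cJ,\kappa)$ and the new divisors to $Z_j$, call $\Res$, and blow up $S$ along the same centers.
\item[] \textbf{Step 1b.} Do the same with $H$ in place of $Z_j$, using the images of the centers in $S$.
\end{itemize}

\noindent
\textbf{Step 2b.} For $A\subset E$, let $C_A$ be the set of $x\in D_A$ such that $\sum_{D\in A}a_D(x)\ge\mu$, while the sum over every proper subset of $A$ is less than $\mu$. As long as the support is nonempty, blow up $C_A$ for the lexicographically greatest $A$ with $C_A\ne\emptyset$.

\begin{theorem}[W{\l}odarczyk {\cite[Sections 4 and 5]{W}}]\label{W}
The procedure is well defined. More precisely:
\begin{enumerate}
\item At the start of a round, $\cD^\kappa\cJ=\cO_S$. When $Z_j$ is reached, $\supp(\cJ,\kappa)$ is disjoint from $B_{j+1}$. The restrictions to $Z_j$ and $H$ are marked ideals of dimensions $k-j$ and $k-1$. The centers found on $Z_j$ are closed in $S$, and those found on $H$ are full preimages of closed subvarieties of $S$. All are admissible for both $(\cJ,\kappa)$ and $(\cI,\mu)$.
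\item Every round lowers $\nu$.
\item The result is a resolution, called \emph{canonical}. It does not depend on the choices made. Its pull-back by a cover is the canonical resolution of the pulled back marked ideal.
\item The canonical resolution of $(X,\cI,\emptyset,1)$ principalizes $\cI$. If $\cI$ is the ideal of an irreducible subvariety $Y$, then some center contains the strict transform of $Y$. Stopping just before the first such blow-up gives an embedded desingularization of $Y$.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{W} an invariant decides which of the local centers in the various $U_\alpha$ comes first. Calling $\Res$ on the disjoint union $H$, as in \cite{Ko,BGMW}, has the same effect.
\end{remark}

\section{Complexity bounds on a move}

\subsection{Operations on polynomial ideals}

Ideals are given by nonempty lists of generators with rational coefficients. An \emph{operation} is an arithmetic operation or a zero test on coefficients, or one machine step spent on exponents and indices. A collection of polynomials and natural numbers has \emph{size at most $s$}, where $s\ge2$, if $s$ bounds the number of its members, the degrees of the polynomials, and the natural numbers themselves.

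A computation on data of size at most $s$ in at most $n$ variables is \emph{bounded} if the number of operations and the size of everything produced are at most $s^{2^{O(n)}}$, with an absolute implied constant. A fixed number of bounded computations in succession, each in $O(n)$ variables, is bounded. So is a family of $s^{2^{O(n)}}$ independent ones.

We use the following theorem of Dub\'e \cite{Du}. \emph{An ideal generated by polynomials of degree at most $s$ in $N$ variables over a field has, for every monomial order, a Gr\"obner basis of degree at most $2(s^2/2+s)^{2^{N-1}}$.}

\begin{lemma}\label{elim}
Let ideals $F,G\subset\CC[x_1,\dots,x_n]$ and a polynomial $g$ be given by data of size at most $s$, and let $0\le j\le n$.
\begin{enumerate}
\item The ideal $F\cap\CC[x_1,\dots,x_j]$ is generated in degrees at most $\delta=s^{2^{n+2}}$.
\item Bounded computations find generators of this ideal and of $F+G$, $FG$, $F:G$ and $F:g^\infty$, and decide whether $G\subset F$.
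\end{enumerate}
\end{lemma}

\begin{proof}
Homogenize the generators $f_i$ of $F$ with a variable $x_0$, and let $\widetilde F$ be the ideal so generated. It has a homogeneous Gr\"obner basis of degree at most $\delta$ for the lexicographic order with $x_n>\dots>x_0$. The members lying in $\CC[x_0,\dots,x_j]$ generate $\widetilde F\cap\CC[x_0,\dots,x_j]$. The homogenization of any element of $F$, multiplied by a suitable power of $x_0$, lies in $\widetilde F$. Setting $x_0=1$, we see that $F\cap\CC[x_1,\dots,x_j]$ is generated by $L\cap\CC[x_1,\dots,x_j]$, where $L$ is the linear span of the products $x^\alpha f_i$ of degree at most $\delta$.

This proves (1). Gaussian elimination finds a basis of the last intersection by a bounded computation. For $j=0$ it decides whether $F=(1)$.

Sums and products are immediate. With a new variable $z$ and generators $g_i$ of $G$, the rest follows from the identities
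\begin{align*}
F:g^\infty&=(F,\,1-zg)\cap\CC[x],\\
g\cdot(F:g)&=(zF,\,(1-z)g)\cap\CC[x],\\
F:G&=\bigl(F\CC[x,z]:\textstyle\sum_i z^ig_i\bigr)\cap\CC[x],
\end{align*}
since $F:0=(1)$, exact division is linear algebra, and $G\subset F$ means $F:G=(1)$.
\end{proof}

\subsection{States and moves}

A \emph{chart} is a smooth closed subvariety $U$ of an affine space, given by generators of its ideal $P$. A \emph{state} consists of a finite disjoint union $W$ of charts, with finitely many stored ideals and natural numbers. An ideal on a closed subvariety $S\subset W$ is stored, on each chart, as its preimage in the polynomial ring. Thus it contains $\cI_S$. No relation between different charts is recorded.

Each call of $\Res$ in progress keeps its data in the state: a smooth closed $S\subset W$, the triple $(\cI,E,\mu)$, and during a round also $(\cJ,\kappa)$ and $H$. Ideals that are no longer needed are discarded.

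\begin{lemma}\label{moves}
Let $S\subset W$ be a stored smooth subvariety of dimension $k$. Each of the following \emph{moves} is a bounded computation, and at most doubles the number of variables of a chart.
\begin{enumerate}
\item[(a)] An arithmetic operation or comparison on stored numbers. The sum, product, quotient or inclusion test for two ideals on $S$. The restriction of a marked ideal, with its divisors, to a stored subvariety.
\item[(b)] Forming $\cD F$ for an ideal $F$ on $S$, when $k\ge1$.
\item[(c)] Given $F$ with $\cD F=\cO_S$: replacing $W$ by a cover, and storing a hypersurface $H\subset S$ defined on each chart by a section of $F$ of order at most one everywhere.
\item[(d)] Given $F_1,F_2,G$ with $F_1+F_2=\cO_S$: replacing $W$ by $W_1\sqcup W_2$, where $W_i$ is a cover of $W\setminus V(F_i)$, and storing the ideal equal to $G$ on $W_1$ and to $(1)$ on $W_2$.
\item[(e)] Given a smooth center $C\subset W$, admissible for the marked ideals of all calls in progress: replacing $W$ by a cover of its blow-up along $C$, and replacing those marked ideals and the stored subvarieties by their transforms.
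\end{enumerate}
\end{lemma}

\begin{proof}
The charts are treated independently, so consider one, $U=V(P)\subset\CC^n$. Part (a) follows from Lemma \ref{elim}.

(b) Along $S$, the differentials of the generators of $\cI_S$ span a subbundle of $\Omega_{\CC^n}|_S$ of rank $n-k$, with quotient $\Omega_S$. Hence, for a polynomial $u$, the ideal $\cD(u)$ is generated by $\cI_S$, by $u$, and by the minors of size $n-k+1$ of the Jacobian matrix of these generators and $u$. Now sum over the generators $u$ of $F$.

(c), (d) The open set $\{f\ne0\}$ of $U$ is the chart with ideal $(P,1-zf)$. For (c), take one such chart for each generator $u$ of $F$ and each generator $f$ of $\cD(u)$, and put $H=S\cap V(u)$ on it. These charts cover $U$ because $\sum_u\cD(u)=(1)$. For (d), let $f$ run through the generators of $F_1$ and of $F_2$.

(e) At each point of $U$, the ideal of $C$ in $U$ can be generated by $n$ elements. By Nakayama's lemma they can be taken, with repetitions, from the listed generators of $\cI_C$. For each ordered $n$-tuple $(c_1,\dots,c_n)$ of listed generators, and each generator $f$ of $(P,c_1,\dots,c_n):\cI_C$, take the chart in $\CC^{2n}$ with ideal
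\[
P'=(P,\ 1-z_1f,\ c_2-z_2c_1,\ \dots,\ c_n-z_nc_1):c_1^\infty .
\]
Its ring is $\cO(U)[1/f,c_2/c_1,\dots,c_n/c_1]$. The $c_i$ generate the ideal of $C$ where $f\neq0$, so these charts are open in the blow-up, and together they cover it. The exceptional divisor is $V(c_1)$. A subvariety $Z$ has strict transform $Z'$ with ideal $(\cI_Z+P'):c_1^\infty$. A marked ideal $(\cI,\mu)$ on $S$ has controlled transform $(\cI+\cI_{S'}):c_1^\mu$, and $\mu\le s$. Lemma \ref{elim} applies to all these formulas.
\end{proof}

\subsection{The clock}\label{input}

The \emph{input} is a marked ideal $(X,\cI,E,\mu)$, presented on $q$ charts covering $X$, each in at most $n$ variables. It lists generators for the ideals of the charts, for $\cI$ and for the divisors, and gives the transition maps as tuples of fractions. Altogether there are $l$ polynomials, of degree at most $d$, with integer coefficients of at most $b$ bits. All these parameters are taken positive. A chart of the form $V(P)\setminus V(f)$ is first made closed by one more variable.

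Initially $W$ is the disjoint union of the input charts. We start a clock at
\[
t_0=d+n+l+q+\mu
\]
and advance it by one at each move. Fix an integer $c\ge3$ such that $s^{2^{cn}}$ serves as the bound for every move in Lemma \ref{moves}, and put
\[
\sigma(t)=2^{2^{c2^t}}.
\]

\begin{lemma}\label{clock}
At time $t$, every chart has at most $2^t$ variables, the state has size at most $\sigma(t)$, and at most $t\sigma(t)$ operations have been performed.
\end{lemma}

\begin{proof}
This holds at $t_0$. It passes from $t$ to $t+1$ by Lemma \ref{moves}, because $\sigma(t)^{2^{c2^t}}=\sigma(t+1)$.
\end{proof}

\section{Bounds on multiplicities and on the number of moves}

We call a quantity \emph{elementary} in $h$ if it is bounded by a fixed iterate of the function $h\mapsto2^h$.

\subsection{The maximal multiplicity}

Let $(S,\cI,E,\mu)$ be a marked ideal such that $\cI$ vanishes on no component of $S$. This is the case at all times after Step 0. Its \emph{height} is the largest of the numbers $\dim S$, $\mu$, $|E|$ and $\max_x\ord_x\cI$.

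\begin{lemma}\label{height}
If such a marked ideal is stored at time $t$, its height is at most $\sigma(t+1)$.
\end{lemma}

\begin{proof}
By Lemma \ref{clock}, only the order at a point $\xi\in S$ needs attention. Let $k=\dim S$, and number the variables of the chart so that $(x_1,\dots,x_k):S\to\CC^k$ is \'etale at $\xi$. Since $\dim V(\cI)<k$, the stored ideal contains a nonzero $p\in\CC[x_1,\dots,x_k]$. By Lemmas \ref{elim}(1) and \ref{clock}, we may take $\deg p\le\sigma(t+1)$. \'Etale maps preserve orders, so $\ord_\xi\cI\le\ord_\xi(p|_S)\le\deg p$.
\end{proof}

\subsection{Step 0 and a single round}

For a smooth subvariety $Z$ and an ideal $F$, let $Z[F]$ be the union of the components of $Z$ contained in $V(F)$. The union of the other components has ideal $\cI_Z:F$, so $Z[F]$ has ideal $\cI_Z:(\cI_Z:F)$. The center in Step 0 is $S[\cI]$. Hence Step 0, together with entering and leaving a call, takes at most an absolute number $c_0$ of moves.

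\begin{lemma}\label{round}
Suppose the marked ideal has height at most $h$. The number of moves needed to compute $\nu$ and carry out the ensuing round, apart from those inside its $k+1$ recursive calls, is elementary in $h$.
\end{lemma}

\begin{proof}
Start with $\cM=\cO_S$ and $\cN=\cI$. For each $D\in E$, repeat the following $h$ times: put $D'=D[\cN]$, replace $\cM$ by $\cM\cI_{D'}$, and replace $\cN$ by $\cN:\cI_{D'}$. Since $a_D\le h$, this produces the factorization $\cI=\cM\cN$. By \eqref{ord}, $\nu$ is the least $j\ge0$ with $\cD^{\mu-1}\cI+\cD^j\cN=\cO_S$, and $\nu\le h$.

Next evaluate \eqref{J} one sum, product or derivative at a time. The number of moves is polynomial in $h$ and $\kappa$, and $\kappa\le(h^2)!$. By Theorem \ref{W}(1), move (c) applies to $F=\cD^{\kappa-1}\cJ$. It provides $H$.

When Step 1a reaches the index $j$, form $\cB_j$ and $\cB_{j+1}$, where
\[
\cB_j=\prod_{|A|=j}\ \sum_{D\in A}\cI_D
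\]
and $A$ runs through sets of old divisors. There are at most $2^h$ factors. The zero set of $\cB_j$ is $B_j$. At a point outside $B_{j+1}$ at most one factor is a proper ideal, so there $\cB_j$ is the ideal of $Z_j$. By Theorem \ref{W}(1), move (d) applies to
\[
F_1=\cB_{j+1},\qquad F_2=\cD^{\kappa-1}\cJ,\qquad G=\cB_j .
\]
It stores a cover of $Z_j$ as a closed subvariety of the new $W$. One restriction then prepares the recursive call. The same holds for $H$ in Step 1b.
\end{proof}

\subsection{The monomial case}

\begin{lemma}\label{monomial}
If $\nu=0$ and the height is at most $h$, then Step 2b makes at most $(h+2)^h2^{h^2}$ blow-ups. Its number of moves is elementary in $h$.
\end{lemma}

\begin{proof}
Near the support we have $\cI=\cM$, and this persists under the blow-ups. Define the \emph{type} of a point $x$ of the support to be the set of pairs $(D,a_D(x))$ with $x\in D\in E$. The type determines $\ord_x\cI=\sum_{D\ni x}a_D(x)$. Give it the weight $2^{k\ord_x\cI}$, and let $\Phi$ be the sum of the weights of the distinct types that occur. Initially $\Phi\le(h+2)^h2^{h^2}$.

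Whether $x$ lies in the center $C_A$ depends only on its type. So the blow-up removes the types occurring on $C_A$ and leaves the others unchanged. A point over $x\in C_A$ lies on the exceptional divisor, which has exponent $\sum_{D\in A}a_D(x)-\mu$. It also lies on the strict transforms of all divisors through $x$ outside $A$, and on those of a proper subset of $A$. Thus each removed type gives rise to fewer than $2^k$ new types.

By the definition of $C_A$, the new exponent is less than $a_D(x)$ for every $D\in A$. Hence each new type has smaller order than the type it comes from, and at most $2^{-k}$ times its weight. The nonnegative integer $\Phi$ therefore decreases at every blow-up. This proves the first claim, and shows that $|E|$ stays elementary in $h$.

To find the center, put $G_A=D_A[\cD^{\mu-1}\cI]$. A general point of a component of $D_A$ lies on no divisor outside $A$. So $G_A$ is the union of the components of $D_A$ on which $\sum_{D\in A}a_D\ge\mu$, and
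\[
\cI_{C_A}=\cI_{G_A}:\prod_{D\in A}\cI_{G_{A\setminus\{D\}}}.
\]
Running through all $A\subset E$ takes a number of moves elementary in $\mu+|E|$.
\end{proof}

\begin{remark}
In \cite[Section 6.3]{BGMW} the degree of the monomial is used as the bound for the number of blow-ups. A somewhat larger bound is needed: the monomial $x_1\cdots x_k$ with $\mu=2$ takes $\binom k2$ blow-ups. This does not affect the class obtained there.
\end{remark}

\subsection{Comparison with the canonical resolution}

We have now written $\Res$ as a program made of moves. It remains to check that passing repeatedly to covers does no harm.

\begin{lemma}\label{faithful}
Let $(S_i)_{0\le i\le r}$ be the canonical resolution of the marked ideal handed to a call. Then exactly $r$ blow-ups are made during the call. After $i$ of them the stored $S$ is a cover of $S_i$, and the stored marked ideal and the next center are the pull-backs of those on $S_i$.
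\end{lemma}

\begin{proof}
We use induction on the dimension, and within a call on the number of blow-ups. Moves (c) and (d), at any depth of the recursion, replace $S$ by a cover. Move (e) replaces it by a cover of its blow-up. So only the centers have to be compared.

The centers of Steps 0 and 2b, the number $\nu$, and the ideals \eqref{J} are defined by local conditions and by maxima over all points. Hence they commute with covers.

After move (c) at the start of a round, $S$ is a cover of some $S_i$ with a section $u_\alpha$ on each piece. By Theorem \ref{W}(3), we may take this to be the choice made in the canonical resolution. Each recursive call of the round is then made on a cover of the prescribed variety $Z_j$ or $H$. By induction and Theorem \ref{W}(3), its centers are the pull-backs of the prescribed ones to that cover. They are also the full pull-backs to $S$. For $H$ this is part of Theorem \ref{W}(1). For $Z_j$ it holds because the centers lie over $\supp(\cJ,\kappa)$, which the part $W_2$ in move (d) avoids.
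\end{proof}

\section{Complexity of the algorithm in terms of Grzegorczyk's classes}

\subsection{Grzegorczyk's classes}

The classes $\cE^3\subset\cE^4\subset\cdots$ of \cite{Gr} exhaust the primitive recursive functions, and $\cE^3$ is the class of Kalm\'ar elementary functions. We need two standard properties, valid for $p\ge3$.
\begin{enumerate}
\item The class $\cE^p$ contains constants, addition, multiplication and $2^t$, and is closed under composition.
\item If $G\in\cE^p$, then the $j$-fold iterate $G^{\circ j}(t)$, as a function of $(j,t)$, lies in $\cE^{p+1}$.
\end{enumerate}

\subsection{The main recursion}

\begin{proposition}\label{time}
For every $k\ge0$ there is a nondecreasing function $T_k$ in $\cE^{\max(3,k+2)}$ such that any call of dimension at most $k$ that begins at time $t$ has ended by time $T_k(t)$.
\end{proposition}

\begin{proof}
Take $T_0(t)=t+c_0$. Let $e\in\cE^3$ be a nondecreasing bound for the sum of the numbers of moves in Lemmas \ref{round} and \ref{monomial}, and put $h(t)=\sigma(t+c_0+1)$. By Lemma \ref{height}, the height after Step 0 is at most $h(t)$. Since every round lowers $\nu$, there are at most $h(t)$ rounds.

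Let $k=1$. A round contains two calls of dimension zero, so it makes at most two blow-ups. Blowing up points of a smooth curve is an isomorphism, and the controlled transform does not raise orders. Only $|E|$ can grow, so every round, and Step 2b, begins with height at most $3h(t)$. We may take
\[
T_1(t)=t+c_0+\bigl(h(t)+1\bigr)\bigl(e(3h(t))+2c_0\bigr),
\]
which lies in $\cE^3$.

Let $k\ge2$, and put
\[
G(t)=T_{k-1}\bigl(t+e(h(t))\bigr).
\]
By induction $G\in\cE^{k+1}$. A round consists of $k+1$ pieces, each a run of its own moves followed by a recursive call. If a piece begins at time $t'$, its round began no later, and so began with height at most $h(t')$. The piece therefore ends by time $G(t')$. The same bound holds for Step 0, and for the last computation of $\nu$ together with Step 2b. Hence we may take
\[
T_k(t)=G^{\circ((k+1)h(t)+2)}(t),
\]
which lies in $\cE^{k+2}$.
\end{proof}

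\subsection{Complexity of the algorithm}

\begin{theorem}\label{main}
For every $m\ge0$ there is a function
\[
\cF_m\in\cE^{\max(3,m+2)}\subset\cE^{m+3}
\]
with the following property. Let $(X,\cI,E,\mu)$ be a marked ideal with $\dim X=m$, given as in Section \ref{input}. Then its canonical resolution $(X_i)$ can be computed, with charts, transition maps, local parameters, and equations for all centers, divisors and controlled transforms, so that:
\begin{enumerate}
\item the number of blow-ups, the number of charts, their embedding dimensions, and the number and degrees of all polynomials occurring in the computation are at most $\cF_m(d,n,l,q,\mu)$;
\item the bit complexity is at most $b^2\cdot\cF_m(d,n,l,q,\mu)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Run the program with $S=W$, and record the successive states. It stops by time $\tau=T_m(t_0)$. By Lemma \ref{faithful}, the states contain charts covering each $X_i$, with equations for the transform of $\cI$, the divisors and the center $C_i$. The blow-up maps are coordinate projections. There are at most $\tau$ blow-ups. By Lemma \ref{clock}, all sizes and the number of operations are elementary in $\tau$. Two items were not carried along, and we supply them now.

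\emph{Transition maps.} Every variable introduced by a move has the form $1/f$ or $c_i/c_1$, with a denominator that vanishes on no component of the new chart. Substituting backwards expresses the coordinates of any chart as fractions in the coordinates of the input chart below it. If a common denominator is kept, each move multiplies the degrees by at most $3\sigma(\tau)$. The degrees thus stay at most $(3\sigma(\tau))^\tau$. The transition map from $U$ to $U'$ is the projection of $U$ to its input chart, followed by an input transition map and by the fractions for $U'$.

\emph{Local parameters.} The format of \cite[Section 4]{BGMW} asks that $X_i$, $C_i$ and the divisors be cut out by members of one system of parameters. On a chart in $\CC^N$, run through all $N$-tuples $u$ formed from the coordinates and the generators of these ideals. For each tuple, run through all ways of assigning to each of these ideals $F$ an ideal $F'$ that is either $(1)$ or generated by part of $u$. The locus where $u$ is \'etale and $F=F'$ for all $F$ is the complement of the zero set of
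\[
\det(\partial u/\partial x)\cdot\prod_F(F:F')(F':F).
\]
By smoothness and normal crossings, these loci cover $\CC^N$. Indeed, at a point of $X_i$ one chooses, with independent differentials, first equations of $X_i$, then one equation for each divisor through the point, then further equations of $C_i$ if it contains the point, and finally coordinates. Cover each locus by principal open sets, and adjoin the equations of the divisors as new coordinates.

Both computations have size and cost elementary in $\tau$. Since an elementary function of $T_m(t_0)$ has a bound in the class of $T_m$, this proves (1).

Let $R$ bound the total number of operations and the number of input coefficients. It is elementary in $\tau$ and does not depend on $b$. Store rational numbers as unreduced pairs of integers. An arithmetic operation turns integers of at most $\beta$ bits into integers of at most $2\beta+1$ bits, so no integer ever has more than $2^R(b+1)$ bits. With schoolbook arithmetic, each operation costs $O((R2^Rb)^2)$ steps, including access to its operands. This proves (2), after enlarging $\cF_m$ within its class.
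\end{proof}

\begin{theorem}\label{main2}
Let $X$ be a smooth variety of dimension $m$. The bounds of Theorem \ref{main}, with $\mu=1$, hold when the Hironaka algorithm is used
\begin{enumerate}
\item to desingularize an irreducible subvariety $Y\subset X$, given by generators of its ideal, or
\item to principalize an ideal sheaf $\cI$ on $X$.
\end{enumerate}
\end{theorem}

\begin{proof}
Combine Theorem \ref{main} with Theorem \ref{W}(4). In case (1), keep the strict transform of $Y$ among the stored subvarieties. Let move (e) begin by testing whether the center contains it, and stop if so. The move remains a bounded computation.
\end{proof}

\begin{remarks}
(1) Here $m$ is the dimension of the smooth variety that carries the marked ideal. This is also its meaning in the proof of \cite[Theorem 6.4.2]{BGMW}. There the desingularization of $Y\subset\CC^n$ starts from $(\CC^n,\cI_Y,\emptyset,1)$, so that $m=n$. See Section 4.1.2 and the last remark of that paper, and the introduction of \cite{BGMW2}.

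(2) If the given equations define $Y$ only as a set, one first computes their radical. This has elementary complexity \cite{Lap} and does not change the class.

(3) Rationality of the coefficients matters only for the count of bits. Part (1) of Theorem \ref{main} holds, with the same proof, for coefficients in any algebraically closed field of characteristic zero.
\end{remarks}

\section{Appendix. A bound in terms of the dimension of the singular variety}

The gain of one class pays for passing to a hypersurface. The resolution so obtained is not canonical, and need not be an isomorphism over the smooth locus.

\begin{corollary}
Fix $k$. For an irreducible $Y\subset\CC^n$ of dimension $k$, with $n$ arbitrary, one can compute a smooth variety $\widetilde Y$ and a proper birational morphism $\widetilde Y\to Y$ within bounds as in Theorem \ref{main}, given by a function of class $\cE^{k+3}$.
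\end{corollary}

\begin{proof}
We may assume $n>k$. Let $\delta$ be the bound of Lemma \ref{elim} for $\cI_Y$. It is unaffected by linear changes of coordinates. For $j=n,\dots,k+1$, take a nonzero element of $\cI_Y\cap\CC[x_1,\dots,x_j]$ of degree at most $\delta$. Make it monic in $x_j$, up to a scalar, by a substitution $x_i\mapsto x_i+a_ix_j$ for $i<j$, with integers $0\le a_i\le\delta$. After this, $(x_1,\dots,x_k):Y\to\CC^k$ is finite, of degree at most $\delta^n$.

Put $z_a=\sum_{j>k}a^jx_j$. Two distinct embeddings of $\CC(Y)$ into an algebraic closure of $\CC(x_1,\dots,x_k)$, over that field, agree on $z_a$ for at most $n$ values of $a$. So $z_a$ is a primitive element for some integer $0\le a\le n\delta^{2n}$. For each $a$ in this range, compute the principal ideal $(\cI_Y,z-z_a)\cap\CC[x_1,\dots,x_k,z]$, and obtain its generator $p$ as a greatest common divisor. Choose $a$ with $\deg_zp$ maximal. Then $Y\to Y'=V(p)\subset\CC^{k+1}$ is finite and birational. So far the number of operations is elementary.

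Theorem \ref{main2}, with $m=k+1$, gives a resolution $\widetilde Y\to Y'$ within bounds of class $\cE^{k+3}$. Since $\widetilde Y$ is normal, this morphism factors through $Y$. Over a chart $U$ of $\widetilde Y$, the graph of $\widetilde Y\to Y$ is the closure of the part of $U\times_{Y'}Y$ where $\partial p/\partial z\ne0$, so one saturation computes it. Bits are counted as in the proof of Theorem \ref{main}.
\end{proof}

\end{document}
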